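\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\hS}{\widehat{S}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}

\begin{document}

\title{Nagata idealizations as completions of birational subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
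Let $S$ be a local Noetherian domain and $N$ a finitely generated $\hS$-module. We describe by means of derivations all the Noetherian birational subrings of $S$ whose completion is the idealization $\hS\star N$, apart from one exceptional case in residue characteristic $2$. When $S$ is essentially of finite type over a field, this gives a necessary and sufficient condition for such a subring to exist that involves only the module and the size of the field. We deduce that every idealization of $k[[X_1,\ldots,X_d]]$ by a finitely generated module of positive depth is the completion of a Noetherian domain with normalization $k[X_1,\ldots,X_d]_{(X_1,\ldots,X_d)}$ if and only if $d\le 3$ and the module of absolute differentials of $k$ has infinite dimension.
\end{abstract}

\maketitle

\section{Introduction}

Rings are commutative with identity. For a module $L$ over a ring $A$, Nagata's \emph{idealization} $A\star L$ is the group $A\oplus L$ with product $(a,\ell)(a',\ell')=(aa',a\ell'+a'\ell)$. We write $\Omega_A$ for the module of K\"ahler differentials of $A$ over $\mathbb Z$. For a field $k$, the dimension of $\Omega_k$ is the transcendence degree over $\mathbb Q$ in characteristic $0$, and the cardinality of a $p$-basis in characteristic $p$.

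Olberding \cite{Olb} showed that an idealization can be imitated by a subring of a domain $S$. Suppose that the quotient field $F$ of $S$ has positive characteristic and is separably generated of infinite transcendence degree over a countable subfield of $S$. His existence theorem \cite[Theorem 3.5]{Olb} attaches to each torsion-free $S$-module $K$ of countable rank a ``strongly twisted'' subring $R=S\cap D^{-1}(K)$, where $D:F\to F\otimes_SK$ is a derivation. If $S$ is local and Noetherian and $K/aK$ is finitely generated for all $a\ne0$, then $R$ is Noetherian with completion $\hS\star\widehat K$ \cite[Theorem 5.2 and Corollary 4.7]{Olb}. These conditions on $S$ and on the module are sufficient ones. Our aim is to replace them by conditions that are also necessary, in the following sense.

\begin{defn}\label{counterpart}
Let $S$ be a local Noetherian domain that is not a field, and let $N$ be a nonzero finitely generated $\hS$-module. A \emph{counterpart} to $\hS\star N$ is a local Noetherian subring $R$ of $S$, dominated by $S$ and with the same quotient field, for which there is an isomorphism $\widehat R\cong\hS\star N$ that identifies the natural map $\widehat R\to\hS$ with the projection.
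\end{defn}

Derivations do not occur in this definition. The module $N$ may have torsion, and it need not come from $S$. The objects that turn out to govern counterparts are the following.

\begin{defn}\label{sequence}
A \emph{twisting sequence} for $N$ is an exact sequence of $\hS$-modules
\[
0\longrightarrow N\longrightarrow E\stackrel{\pi}{\longrightarrow}\hS\otimes_SW\longrightarrow0
\]
in which $W$ is a nonzero $S$-module, $E$ is flat over $S$, and $E\otimes_SW=0$. We regard $W$ as a submodule of $\hS\otimes_SW$, and we let $\F$ be the set of ideals $I$ of $S$ with $V(I)\subseteq\Supp W$, the unit ideal included. A derivation $D:S\to E$ is \emph{twisting} if $\pi D(I)=W$ for all $I\in\F$.
\end{defn}

Call $N$ \emph{exceptional} if $S$ has residue characteristic $2$ and $N_\q\cong\hS_\q$ for some minimal prime $\q$ of $\hS$. We prove three main results.

\begin{itemize}
\item[(A)] For every $S$, and every $N$ that is not exceptional, the counterparts to $\hS\star N$ are precisely the rings $D^{-1}(N)$ with $D$ a twisting derivation (Theorems~\ref{sufficient} and~\ref{necessary}).

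\item[(B)] If also $S$ is essentially of finite type over a field $k$, then a counterpart exists if and only if $N$ has a twisting sequence in which $W$ is generated by at most $\dim_k\Omega_k$ elements (Theorem~\ref{existence}).

\item[(C)] Let $k$ be any field and $S=k[X_1,\ldots,X_d]_{(X_1,\ldots,X_d)}$, $d\ge1$. Every ring $\hS\star N$ with $N$ of positive depth is isomorphic to the completion of a local Noetherian domain with normalization $S$ if and only if $d\le3$ and $\dim_k\Omega_k$ is infinite (Theorem~\ref{sharp}).
\end{itemize}

For exceptional $N$ the constructions in (A) and (B) still work. The converse in (A) can then fail (Example~\ref{char2}), and we do not determine all counterparts in that case. Statement (C) has no exception. It applies, for instance, to $k=\mathbb C$.

The use of derivations to build analytically ramified domains goes back to Ferrand and Raynaud \cite{FR} and was developed by Goodearl and Lenagan \cite{GL}, with examples in dimensions $1$ and $2$. In dimension $1$, Olberding related square-zero ideals in the completion to derivations on the normalization, and obtained existence theorems in characteristic $0$ as well \cite{OlbGFF,OlbAR}. That work is the closest precedent for the converse in (A). In higher dimension, he points out in \cite{OlbSub} that he knows only two sources of Noetherian twisted subrings: the existence theorem above, and a result on two-dimensional UFDs \cite[Theorem 5.7]{Olb}. Corollary~\ref{alongC} decides when a twisted subring of a local Noetherian domain is Noetherian. The answer is a flatness condition, in the spirit of the Noetherian Flatness Theorem of Heinzer, Rotthaus and Wiegand \cite{HRW}, which concerns a different construction. Finally, by a theorem of Lech \cite{Lech}, every complete local ring of positive depth containing a field is the completion of some domain. That theorem does not prescribe the normalization, and (C) shows how far, for idealizations of power series rings, both can be prescribed at once.

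We record three known results for later use.

\smallskip

{\bf (1.3)} \emph{Twisted subrings} \cite{Olb}. Let $C$ be a multiplicatively closed set of nonzerodivisors on $S$ and on an $S$-module $K$. A subring $R$ is \emph{twisted by $K$ along $C$} if $R=S\cap D^{-1}(K)$ for a derivation $D:S_C\to K_C$ that vanishes on $C$, whose image generates $K_C$, and that satisfies $S\subseteq\Ker D+cS$ for $c\in C$. In this case $R_C=S_C$, the map $S/R\to K_C/K$ induced by $D$ is bijective, and $r\mapsto(r,D(r))$ induces isomorphisms $R/cR\cong S/cS\star K/cK$ for $c\in C$. If $R$ and $S$ are local Noetherian rings and $C$ contains a nonunit, the same map induces $\widehat R\cong\hS\star\widehat K$. See \cite[4.1, 4.4, 4.6 and 4.7]{Olb}.

\smallskip

{\bf (1.4)} \emph{The Cohen--Gabber theorem.} A reduced equidimensional complete local Noetherian ring containing a field is finite and generically \'etale over a power series ring $k'[[u_1,\ldots,u_n]]$, where $k'$ is a suitable coefficient field. In characteristic $0$ this is Cohen's theorem; for characteristic $p$ see \cite[Th\'eor\`eme 7.1]{GO}.

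\smallskip

{\bf (1.5)} \emph{Pseudo-isomorphisms.} A finitely generated module $N$ over a Noetherian UFD $\Lambda$ has a homomorphism to $N^{**}\oplus\bigoplus_{j=1}^s\Lambda/(g_j^{n_j})$, with the $g_j$ prime elements, whose kernel and cokernel vanish at all primes of height at most $1$ \cite[Chapter VII, \S4]{Bou}.

\section{Twisting sequences}

This section collects the formal properties of twisting sequences and relates them to localization. The following notation is in force from now on.

\begin{quote}
\emph{$(S,\m)$ is a local Noetherian domain with quotient field $F\ne S$, and $N$ is a nonzero finitely generated $\hS$-module. Unmarked tensor products are over $S$.}
\end{quote}

Given a twisting sequence, we call an $S$-module \emph{$\F$-torsion} if each of its elements is killed by a member of $\F$. The set $\F$ is closed under products, and it contains $\m$ and the annihilators of the elements of $W$. So $W$ is $\F$-torsion.

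\begin{lem}\label{basic}
Every twisting sequence has the following properties.
\begin{itemize}
\item[(1)] Given generators of $W$, each $I\in\F$ contains a finite product of annihilators of these generators.
\item[(2)] $IE=E$ and $IW=W$ for all $I\in\F$. Hence $M\otimes E=0=M\otimes W$ for each $\F$-torsion module $M$, the zero ideal is not in $\F$, and $W$ is not finitely generated.
\item[(3)] $N/IN\cong\hS\otimes\Tor_1^S(S/I,W)$ for all $I\in\F$.
\item[(4)] $|W|\le|S|$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The ideal $I$ contains a product of primes in $V(I)$, and each of these contains the annihilator of a generator.

(2) For $w\in W$, flatness embeds $E/\ann(w)E$ in $E\otimes W=0$. By (1), $IE=E$. Then $\hS\otimes W/IW=0$, so $IW=W$. The remaining assertions follow, using $E\ne0$ and Nakayama's Lemma.

(3) and (4) For each ideal $I$ there is an exact sequence
\[
0\to\hS\otimes\Tor_1^S(S/I,W)\to N/IN\to E/IE.
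\]
This gives (3). With $I=cS\ne0$ it shows that $(0:_Wc)$ is finitely generated. As $W$ is a torsion module and $S$ is infinite, (4) follows.
\end{proof}

Let $C\subseteq S\setminus\{0\}$ be a multiplicatively closed set that contains a nonunit and consists of nonzerodivisors on $N$. If $N_C$ is flat over $S$ and $N_C/N\cong\hS\otimes W$ for an $S$-module $W$, then $W$ is nonzero and $W_C=0$, so
\begin{equation}\label{loc}
0\to N\to N_C\to\hS\otimes W\to0
\end{equation}
is a twisting sequence. Often there are no others.

\begin{prop}\label{ufd}
If $S$ is a UFD and $\Supp N=\Spec\hS$, then every twisting sequence for $N$ has the form \eqref{loc}, with $C=\{c\in S:cS\in\F\}$.
\end{prop}

\begin{proof}
Let $P$ be minimal in $\Supp W$, and let $\q$ be a minimal prime of $P\hS$. By Lemma~\ref{basic}(2), $H^i_P(E)=H^i_P(S)\otimes E=0$ for all $i$. Each element of $(\hS\otimes W)_\q$ is killed by a power of $P$. Hence $H^i_P(N_\q)=0$ for $i\ne1$. By Grothendieck's nonvanishing theorem $\dim N_\q=1$, so $\q$ and $P$ have height $1$. Thus $P$ is generated by an element of $C$. It follows that $W_C=0$, and so $N_C=E_C$. Finally $E_C=E$ by flatness and Lemma~\ref{basic}(2).
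\end{proof}

The modules of (1.3) fit into this picture as follows.

\begin{lem}\label{fromK}
Let $C\subseteq S\setminus\{0\}$ be a multiplicatively closed set containing a nonunit. Let $K$ be an $S$-module such that each $c\in C$ is a nonzerodivisor on $K$ and $K/cK$ is finitely generated. Then the $\m$-adic completion $\widehat K$ is a finitely generated $\hS$-module, the elements of $C$ are nonzerodivisors on it, and $\widehat K_C/\widehat K=\hS\otimes(K_C/K)$.
\end{lem}

\begin{proof}
Let $c\in C$ be a nonunit, and let $S^*$ and $K^*$ be the $c$-adic completions. Then $K^*/c^nK^*=K/c^nK$ for all $n$, the module $K^*$ is finitely generated over $S^*$, and $c$ is a nonzerodivisor on $K^*$. Hence $\widehat K=\hS\otimes_{S^*}K^*$. Since $\hS$ is flat over $S^*$, the element $c$ is a nonzerodivisor on $\widehat K$, and $c^{-1}\widehat K/\widehat K=\hS\otimes(c^{-1}K/K)$. Now take the union over $c$.
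\end{proof}

\section{Noetherian subrings}

We show first that a twisting derivation produces a counterpart. Instead of finding generators for the ideals of the subring, we prove that $\hS\star N$ is flat over it.

\begin{thm}\label{sufficient}
If $D:S\to E$ is a twisting derivation, then $R=D^{-1}(N)$ is a counterpart to $\hS\star N$. Moreover, $S$ is integral over $R$, and $S=R+I$ and $I=(I\cap R)S$ for all $I\in\F$.
\end{thm}

\begin{proof}
Put $\delta=\pi D:S\to W$, so that $R=\Ker\delta$. An element of $R$ that is a unit in $S$ is a unit in $R$, so $R$ has the unique maximal ideal $\m_R=\m\cap R$. For $I\in\F$ we have $\delta(I)=\delta(S)$, and hence $S=R+I$. Applying this to $\m I$ gives $I=(I\cap R)+\m I$, so $I=(I\cap R)S$ by Nakayama's Lemma.

Let $s\in S$ and $I=\ann(\delta(s))$. Then $I\cap R\ne0$ and $(I\cap R)s\subseteq R$, so $R$ has quotient field $F$. Write $s=r+a$ with $r\in R$ and $a\in I$. Then $\delta(a^2)=2a\delta(s)=0$, so $s$ is integral over $R$.

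Let $T=\hS\star N$ and $T'=\hS\star E$. The map $s\mapsto(s,D(s))$ makes $T'$ an $S$-algebra and $T$ an $R$-algebra. As an extension of $\hS$ by $E$, the $S$-module $T'$ is flat. By Lemma~\ref{basic}(2),
\begin{equation}\label{same}
X\otimes T'=X\otimes\hS\quad\text{for every $\F$-torsion module $X$.}
\end{equation}
The exact sequence $0\to R\to S\to W\to0$ of $R$-modules maps to the exact sequence
\[
0\to T\to T'\to\hS\otimes W\to0
\]
of $T$-modules. Thus for an $R$-module $M$ and $i\ge1$ we have compatible maps
\begin{align*}
\alpha_i&:X_i=\Tor_i^R(M,S)\longrightarrow Y_i=\Tor_i^R(M,W),\\
\beta_i&:\Tor_i^R(M,T')\longrightarrow\Tor_i^R(M,\hS\otimes W).
\end{align*}
The map $\alpha_1$ is injective, and $\alpha_i$ is bijective for $i\ge2$.

We claim that $\alpha_i$ is $S$-linear. The $S$-module $Y_i$ is $\F$-torsion, being a subquotient of a direct sum of copies of $W$. Let $x\in X_i$, and choose $I\in\F$ killing $\alpha_i(x)$. Since $\alpha_i$ is $R$-linear and injective, $I\cap R$ kills $x$, and therefore so does $I$. Thus $X_i$ is $\F$-torsion. Given $s\in S$, choose $r\in R$ with $s-r\in I$. Then $\alpha_i(sx)=\alpha_i(rx)=r\alpha_i(x)=s\alpha_i(x)$, as claimed.

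By flat base change and \eqref{same}, the source of $\beta_i$ is $X_i\otimes\hS$ and its target is $Y_i\otimes\hS$. On both, $T$ acts through $\hS$. Since $\beta_i$ is $T$-linear and extends $\alpha_i$, we get $\beta_i=\alpha_i\otimes\hS$. So $\beta_2$ is onto and $\beta_1$ is injective, whence $\Tor_1^R(M,T)=0$. The local homomorphism $R\to T$ is therefore faithfully flat, and $R$ is Noetherian.

Now take $M=R/\m_R$. The map $M\to M\otimes_RS=S/\m$ is bijective, so $\alpha_1$ is onto. Then $\beta_1$ is onto, so $T/\m_RT$ embeds in $T'/\m_RT'$, which is $S/\m$ by \eqref{same}. Thus $T/\m_RT=R/\m_R$. Together with flatness, this shows that $R/\m_R^n\to T/\m_R^nT$ is bijective for all $n$. Hence $\widehat R=T$.
\end{proof}

\begin{cor}\label{alongC}
Let $R$ be a subring of $S$ twisted by $K$ along a set $C$ that contains a nonunit. Then $R$ is Noetherian if and only if $K/cK$ is finitely generated for all $c\in C$ and $\widehat K_C$ is flat over $S$.
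\end{cor}

\begin{proof}
Suppose the two conditions hold. If $K=K_C$, then $R=S$. Otherwise Lemma~\ref{fromK} gives a twisting sequence \eqref{loc} for $\widehat K$ with $W=K_C/K$. Each member of $\F$ meets $C$, so by (1.3) the derivation $S\to K_C\to\widehat K_C$ is twisting. Theorem~\ref{sufficient} shows that $R$ is Noetherian.

Conversely, suppose $R$ is Noetherian. By (1.3), each $K/cK$ is finitely generated, and $(\hS\star\widehat K)_C$ is flat over $R_C=S_C$. Its quotient $\hS_C$ is flat, and hence so is the kernel $\widehat K_C$.
\end{proof}

When $S_C=F$ the flatness condition is vacuous, and we recover the criterion of \cite[Theorem 5.2]{Olb} for local Noetherian $S$. We turn to the converse of Theorem~\ref{sufficient}.

\begin{thm}\label{necessary}
Let $R$ be a counterpart to $\hS\star N$, where $N$ is not exceptional. Then there are a twisting sequence for $N$ and a twisting derivation $D$ such that $R=D^{-1}(N)$.
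\end{thm}

\begin{proof}
Identify $\widehat R$ with $T=\hS\star N$. Put $U=S/R$ and $T'=S\otimes_RT$. Then $T\subseteq T'$, the ring $T'$ is flat over $S$, and $T'/T=U\otimes_RT$. Let $E$ be the kernel of the natural surjection $T'\to\hS$. It is flat over $S$, and $E/N=T'/T$ is a torsion $R$-module. Since $N^2=0$ and $T'$ is torsion-free, $E^2=0$. Hence $T'=\hS\star E$, and the map $S\to T'$ has the form $s\mapsto(s,D(s))$ for a derivation $D:S\to E$. Let $\pi:E\to E/N$ be the projection and $\delta=\pi D$. As $U\to U\otimes_RT$ is injective, $R=\Ker\delta=D^{-1}(N)$.

Let $W$ be the kernel of the multiplication $S\otimes_RS\to S$, an $S$-module through the second factor. We have
\[
S\otimes_RS\ \subseteq\ S\otimes_R\hS=T'/NT'=\hS\star(E/N).
\]
Therefore $E/N=\hS\otimes W$ and $W^2=0$. The elements $s\otimes1-1\otimes s$ generate $W$, and under this identification they are the elements $\delta(s)$. Also $W\ne0$, since $N\ne0$ forces $R\ne S$. It remains to prove that $E\otimes W=0$ and that $D$ is twisting.

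Let $\mathcal J$ be the set of annihilators in $R$ of finite subsets of $U$, and let $J\in\mathcal J$. Then $R/J$ embeds in some $U^n$, so $T/JT$ embeds in $(E/N)^n$ and is killed by $N$. Thus $T/JT=\hS/J\hS$. This ring is faithfully flat over both $R/J$ and $S/JS$. Hence $R/J\to S/JS$ is faithfully flat, and its cokernel $U/JU$ is flat over $R/J$. Moreover, the map $T/JT\to T'/JT'$ splits the exact sequence $0\to E/JE\to T'/JT'\to\hS/J\hS\to0$. Taking its cokernel, we obtain
\begin{equation}\label{EJ}
E/JE\cong(U/JU)\otimes_RT.
\end{equation}

We claim that the fiber $U(\p)=U\otimes_R\kappa(\p)$ is zero for every prime $\p$ of $R$, where $\kappa(\p)$ denotes the residue field. Suppose not, and choose $\p$ minimal with $U(\p)\ne0$. Projecting the relation $W^2=0$ to $U\otimes_RU$ gives $u\otimes v+v\otimes u=0$ for all $u,v\in U$. So $2\in\p$ and $U(\p)$ has dimension $1$. Choose $u\in U$ with nonzero image in $U(\p)$, and let $J_0=\ann(u)\subseteq\p$.

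Let $v\in U$ and $J=J_0\cap\ann(v)$. The module $(U/JU)_\p$ is faithfully flat over $(R/J)_\p$, so all its fibers are nonzero. By the choice of $\p$, the ring $(R/J)_\p$ is Artinian. Hence $(U/JU)_\p$ is free with basis $u$. Since $J_0u=0$, this forces $(J_0)_\p=J_\p$. As $v$ was arbitrary, $J_0U_\p=0$ and $U_\p\cong(R/J_0)_\p$.

Let $\q$ be a prime of $\hS$ lying over $\p$. Then $E_\q/N_\q$ is cyclic, so $E_\q$ is finitely generated, and $E_\q/J_0E_\q\cong\hS_\q/J_0\hS_\q$ by \eqref{EJ}. Lift this isomorphism to a surjection $\hS_\q\to E_\q$. Since $E_\q$ is flat over $S$, the kernel vanishes modulo $J_0$, and so it is zero. Now localize at a minimal prime of $\hS$ contained in $\q$. The torsion module $E/N$ vanishes there, so $N$ is free of rank one there. Thus $N$ is exceptional. This contradiction proves the claim.

A flat module over a Noetherian ring is zero if all its fibers are zero. So $U=JU$ for all $J\in\mathcal J$, and then $E=JE$ by \eqref{EJ}. In particular $S=R+JS$ whenever $J$ is a finite product of members of $\mathcal J$.

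Let $a,s\in S$. The ideal $J=(R:_Rs)\in\mathcal J$ kills $\delta(s)$. Choosing $r\in R$ with $a-r\in JS$, we get $a\delta(s)=\delta(rs)$. Hence $\delta(S)=W$. Every element of $W$ is therefore killed by a member of $\mathcal J$, and it follows that $E\otimes W=0$. By Lemma~\ref{basic}(1), each $I\in\F$ contains a product of members of $\mathcal J$. Thus $S=R+I$ and $\delta(I)=W$.
\end{proof}

\begin{exmp}\label{char2}
The exceptional case must be excluded. Following the classical example of F.~K.~Schmidt, choose $u\in\mathbb F_2[[y]]$ transcendental over $\mathbb F_2(y)$. Let $V_0\subseteq V$ be the intersections of $\mathbb F_2[[y]]$ with $\mathbb F_2(y,u^2)$ and $\mathbb F_2(y,u)$. The rings $A=V_0[x]_{(x,y)}$ and $S=V[x]_{(x,y)}$ have the same completion. So $R=A[xu]$ has completion $\hS[Z]/(Z-xu)^2$, and it is a counterpart to $\hS\star\hS$. The image of $R$ in $S/xS=V$ is $V_0$. Hence $S\ne R+xS$ and $(R:_Ru)\subseteq xS$. If $R$ came from a twisting derivation $D$, then Theorem~\ref{sufficient}, applied to $I=\ann(\pi D(u))$, would give $S=R+(R:_Ru)S\subseteq R+xS$.
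\end{exmp}

\section{Existence of counterparts}

By Section 3, the existence problem amounts to finding a twisting derivation. As in \cite[Lemma 3.4]{Olb}, we prescribe a derivation on a large differential basis. Here the values are chosen recursively, which allows us to control the image of each ideal.

\begin{lem}\label{recursion}
Let $A\subseteq B$ be rings and $\lambda$ an infinite cardinal. Suppose given elements $t_i\in A$ and derivations $\partial_i:B\to B$, for $i<\lambda$, such that $\partial_i(t_i)=1$, $\partial_i(t_j)=0$ for $j\ne i$, and each element of $B$ is killed by all but finitely many $\partial_i$. Let $M$ be a $B$-module, and consider at most $\lambda$ pairs $(I,m)$, where $m\in M$ and $I$ is a finitely generated ideal of $A$ with $IM=M$. Then there are $m_i\in M$ such that the derivation $D(b)=\sum_i\partial_i(b)m_i$ satisfies $m\in D(I)$ for each pair.
\end{lem}

\begin{proof}
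Well-order the pairs so that each has fewer than $\lambda$ predecessors. We choose finitely many $m_i$ at each stage, so that fewer than $\lambda$ have been chosen before any given stage. At the stage $(I,m)$, write $I=(a_1,\ldots,a_n)$. Put $m_i=0$ for each unused index $i$ such that some $\partial_i(a_j)$ is nonzero. This determines all $D(a_j)$. Take distinct indices $i_1,\ldots,i_n$ that are still unused. Since $IM=M$, we can choose $m_{i_1},\ldots,m_{i_n}$ with
\[
\sum_ja_jm_{i_j}=m-\sum_jt_{i_j}D(a_j).
\]
Then $D(\sum_ja_jt_{i_j})=m$. After all stages, set the remaining $m_i$ equal to $0$.
\end{proof}

\begin{rem}
The lemma includes the existence theorem \cite[Theorem 3.5]{Olb}. Let $A$ be a domain whose quotient field $B$ satisfies $\dim_B\Omega_B=|B|$, as it does under the hypotheses of that theorem. Let $K$ be a torsion-free $A$-module of rank at most $|B|$, and let $M=B\otimes_AK$. Choose $t_i\in A$ whose differentials form a basis of $\Omega_B$. The lemma gives $D$ with $D(aA)=M$ for all $0\ne a\in A$. Then $A\subseteq\Ker D+aA$ for all such $a$, so $A\cap D^{-1}(K)$ is strongly twisted by $K$.
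\end{rem}

\begin{lem}\label{finitetype}
Let $S$ be essentially of finite type over a field $k$ such that $\lambda=\dim_k\Omega_k$ is infinite, and let $x\in S$. Let $M$ be an $S$-module generated by at most $\lambda$ elements, and let $\mathcal I$ be a set of at most $\lambda$ ideals $I$ with $IM=M$. Then there is a derivation $D:S\to M$ such that $D(x)=0$ and $D(I)=M$ for all $I\in\mathcal I$, and such that $D$ lifts along every surjection of $S$-modules $M'\to M$.
\end{lem}

\begin{proof}
The ring $S$ is a localization of $A_0\otimes_{k_0}k$ for some finitely generated subfield $k_0$ of $k$ and some $k_0$-algebra $A_0$. The space $\Omega_{k/k_0}$ has a basis of $\lambda$ elements $dt_i$. The dual derivations $\partial_i$ of $k$ extend $A_0$-linearly to $S$, and they satisfy the hypotheses of Lemma~\ref{recursion} with $A=B=S$. Discard the finitely many $i$ with $\partial_i(x)\ne0$.

Let $S_0=\mathbb Z$ in characteristic $0$ and $S_0=S^p$ in characteristic $p$. In the first case $|S|=\lambda$. In the second, $[k:k^p]=\lambda$ and $S$ is finite over $S^p[k]$. In both cases $M$ has a set of at most $\lambda$ generators over $S_0$. Apply Lemma~\ref{recursion} to the pairs $(I,m)$ with $I\in\mathcal I$ and $m$ in this set. Since $D$ is $S_0$-linear, $D(I)=M$. To lift $D$, lift the elements $m_i$.
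\end{proof}

\begin{thm}\label{existence}
Let $S$ be essentially of finite type over a field $k$, and let $\lambda=\dim_k\Omega_k$. If $N$ has a twisting sequence in which $W$ is generated by at most $\lambda$ elements, then $\hS\star N$ has a counterpart. If $N$ is not exceptional, the converse holds. The condition on $W$ never holds when $\lambda$ is finite, and it always holds when $\lambda=|k|$.
\end{thm}

\begin{proof}
The last sentence follows from parts (2) and (4) of Lemma~\ref{basic}. Suppose that $W$ is generated by at most $\lambda$ elements, so that $\lambda$ is infinite. Apply Lemma~\ref{finitetype} with $M=W$ and with $\mathcal I$ the set of finite products of annihilators of the generators. Lift the resulting derivation along $\pi^{-1}(W)\to W$. By Lemma~\ref{basic}(1) the lift is twisting, and Theorem~\ref{sufficient} gives a counterpart.

Conversely, if there is a counterpart and $N$ is not exceptional, Theorem~\ref{necessary} gives a twisting sequence in which $W$ is a quotient of $\Omega_S$. The module $\Omega_S$ is generated by the image of $\Omega_k$ and finitely many further elements, while $W$ is not finitely generated. So $\lambda$ is infinite and $W$ is generated by at most $\lambda$ elements.
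\end{proof}

In positive characteristic, the existence theorem of \cite{Olb} requires $[F:F^p]$ to be infinite. When this degree is finite, the problem is a linear one for every $S$. By the next proposition, a twisting sequence then has a twisting derivation exactly when some $S$-linear map $\varphi:\Omega_S\to E$ satisfies $\pi\varphi(\Omega_S)=W$.

\begin{prop}\label{finitedegree}
Suppose that $F$ has characteristic $p$ and $[F:F^p]$ is finite. Given a twisting sequence, every derivation $D:S\to E$ such that $\pi D(S)$ generates the $S$-module $W$ is twisting.
\end{prop}

\begin{proof}
Let $A=S^p$, and let $\Delta$ be the kernel of $S\otimes_AS\to S$. This is a nil ideal, and we show first that it is nilpotent. By the Mori--Nagata theorem \cite[(33.10)]{Na}, the residue field of $S$ is finite over that of $A$. Hence $\hS$ is finite over $\widehat A$, and $S\otimes_A\widehat A\to\hS$ is onto. The kernel of this map is nil, because $p$-th powers in $S\otimes_A\widehat A$ lie in $\widehat A$, and $\widehat A\to\hS$ may be identified with the Frobenius map of $\hS$. The kernel is even nilpotent, because $S\otimes_A\widehat A$ lies in the Noetherian ring $F\otimes_A\widehat A$. Thus $S\otimes_A\hS$, which contains $S\otimes_AS$, maps with nilpotent kernel onto the Noetherian ring $\hS\otimes_{\widehat A}\hS$. So $\Delta$ is nilpotent.

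Put $\delta=\pi D$ and $W'=S\otimes_AW$. We claim that the derivation $\delta'=1\otimes\delta:S\otimes_AS\to W'$ is onto. It suffices to show that it maps $\Delta^{n+1}$ onto $\Delta^nW'/\Delta^{n+1}W'$ for each $n\ge0$. For $n=0$, the map $\Omega=\Delta/\Delta^2\to W'/\Delta W'=W$ is onto by hypothesis. Let $\Omega'$ be its kernel. The module $\Delta^nW'/\Delta^{n+1}W'$ is a quotient of $\Omega^{\otimes n}\otimes W$, and since $W\otimes W=0$, it is a quotient of $\Omega'^{\otimes n}\otimes W$. Let $\omega_1,\ldots,\omega_n\in\Delta$ represent elements of $\Omega'$, and let $\eta\in\Delta$ map to $w\in W$. By the Leibniz rule, $\delta'(\omega_1\cdots\omega_n\eta)$ represents the image of $\omega_1\otimes\cdots\otimes\omega_n\otimes w$. This proves the claim.

Let $G=\widehat A\otimes_A(W/\delta(S))$ and $G^\vee=\Hom_{\mathbb Z}(G,\mathbb Q/\mathbb Z)$. By the claim $\hS\otimes_{\widehat A}G=0$, so $\Hom_{\widehat A}(\hS,G^\vee)=0$. As $\hS$ is a finite $\widehat A$-module with full support, $G^\vee$ has no associated primes. Hence $G=0$ and $\delta(S)=W$. Finally, if $I=(a_1,\ldots,a_n)\in\F$, then $\delta(I)\supseteq\sum_ja_j^p\delta(S)=W$ by Lemma~\ref{basic}(2).
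\end{proof}

\section{Rings of dimension at most three}

We now construct twisting sequences for modules that are given only over $\hS$. Fix $0\ne x\in\m$, and let $S^*\subseteq\hS$ be the $x$-adic completion of $S$. An $\hS$-module is \emph{algebraic along $x$} if it is isomorphic to $\hS\otimes_{S^*}M$ for a finitely generated $S^*$-module $M$. A finitely generated module $Q$ over $S^*$ or $\hS$ is \emph{small} if $Q/xQ$ has finite length.

\begin{lem}\label{alongx}
Let $S$ be essentially of finite type over a field $k$ with $\dim_k\Omega_k$ infinite. Suppose that $x$ is a nonzerodivisor on $N$, that $N$ is algebraic along $x$, and that $N[1/x]$ is flat over $S$. Then $\hS\star N$ has a counterpart that is twisted along the powers of $x$ by a torsion-free module of finite rank.
\end{lem}

\begin{proof}
Write $N=\hS\otimes_{S^*}M$, and put $W=M[1/x]/M$. Since $S/x^nS=S^*/x^nS^*$ for all $n$, we have $N[1/x]/N=\hS\otimes W$. This gives a twisting sequence \eqref{loc}. Let $L\subseteq N[1/x]$ be the $S[1/x]$-module generated by a finite set of generators of $M$. Then $\pi(L)=W$, and $K=L\cap N$ is a torsion-free $S$-module of finite rank with $K[1/x]=L$. By Lemma~\ref{finitetype} there is a derivation $D:S\to L$ with $D(x)=0$ and $D(x^nS)=L$ for all $n$. It is twisting, and $S=\Ker D+x^nS$ for all $n$. So $D^{-1}(N)=D^{-1}(K)$ is a counterpart and is twisted by $K$.
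\end{proof}

The next lemma adapts a familiar two-out-of-three argument for extended modules; compare \cite{FSW}.

\begin{lem}\label{small}
Let $N_1\to N_2$ be a map of finitely generated $\hS$-modules with small kernel and small cokernel. Then $N_1$ is algebraic along $x$ if and only if $N_2$ is.
\end{lem}

\begin{proof}
On a small module the $x$-adic and $\m$-adic topologies agree, and the module is complete. So a small $S^*$-module $Q$ satisfies $Q=\hS\otimes_{S^*}Q$, and every small $\hS$-module arises in this way. Let $M_1$ and $M_2$ be finitely generated $S^*$-modules, one of which is small. Then $\Ext^i_{S^*}(M_1,M_2)$ is small, so flat base change gives
\[
\Ext^i_{S^*}(M_1,M_2)=\Ext^i_{\hS}(\hS\otimes_{S^*}M_1,\hS\otimes_{S^*}M_2).
\]
Thus homomorphisms and extensions between a small module and a module that is algebraic along $x$, in either order, descend to $S^*$. Consequently, in a short exact sequence with a small end term, if one of the other two terms is algebraic along $x$, then both are. Apply this twice, factoring the map through its image.
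\end{proof}

\begin{lem}\label{dimtwo}
If $\hS$ is normal of dimension at most $2$ and $x$ is a nonzerodivisor on $N$, then $N$ is algebraic along $x$.
\end{lem}

\begin{proof}
The localization of $\hS$ at the minimal primes of $x\hS$ is a semilocal PID, over which $N$ becomes free. So some map $\hS^r\to N$ is an isomorphism at each of these primes. Its kernel and cokernel are small, and Lemma~\ref{small} applies.
\end{proof}

\begin{thm}\label{surfaces}
Let $S$ be normal of dimension at most $2$ and essentially of finite type over a field $k$ with $\dim_k\Omega_k$ infinite. Then $\hS\star N$ has a counterpart if and only if $N$ is torsion-free as an $S$-module.
\end{thm}

\begin{proof}
If $R$ is a counterpart, then $N\subseteq\widehat R$ is torsion-free over $R$, and hence over $S$. Conversely, suppose $N$ is torsion-free over $S$. Then $N[1/x]$ is flat, since $S[1/x]$ is a Dedekind domain or a field. The ring $\hS$ is normal because $S$ is excellent. Now apply Lemmas~\ref{dimtwo} and~\ref{alongx}.
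\end{proof}

In dimension $3$ the corresponding statement is false.

\begin{exmp}
Let $S=\mathbb C[x,y,z]_{(x,y,z)}$, and let $N$ be the ideal $\q=(z,y-x\sqrt{1+x})$ of $\hS$. This is one of the two minimal primes over $P=(z,y^2-x^2-x^3)$. If there were a counterpart, Theorem~\ref{necessary} and Proposition~\ref{ufd} would give a sequence \eqref{loc}. If $C\cap P$ is empty, then $N_\q$ is flat over $S_P$, which is impossible since $N_\q$ has depth $1$. If $c\in C\cap P$, then $N/cN$ is extended from $S/cS$ by Lemma~\ref{basic}(3). So is its first Fitting ideal $\q/c\hS$, and this is impossible since $\q\ne P\hS$.
\end{exmp}

If we ask only for the isomorphism class of the completion, we are free to move $S$ inside $\hS$. Let $\Lambda$ be a power series ring in $d\ge1$ variables over a field $k$, with maximal ideal $\n$. A \emph{chart} of $\Lambda$ is a subring $k'[x_1,\ldots,x_d]_{(x_1,\ldots,x_d)}$, where $k'$ is a coefficient field and $x_1,\ldots,x_d$ is a regular system of parameters. All charts are isomorphic, and each has completion $\Lambda$. The next two lemmas produce a chart that meets the hypotheses of Lemma~\ref{alongx}.

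\begin{lem}\label{chart}
Let $k$ be infinite and $d\le3$, and let $N$ be a finitely generated $\Lambda$-module of positive depth. Then there is a chart $S$, with first coordinate $x$, such that $x$ is a nonzerodivisor on $N$ and $N$ is algebraic along $x$.
\end{lem}

\begin{proof}
If $d\le2$, take for $x$ a linear form outside the associated primes of $N$, and use Lemma~\ref{dimtwo}. Let $d=3$, and let
\[
\theta:N\to N^{**}\oplus\bigoplus_j\Lambda/(g_j^{n_j})
\]
be as in (1.5). The module $N^{**}$ has projective dimension at most $1$ and is free on the punctured spectrum. So it is the cokernel of an injective matrix whose transpose has a cokernel $H$ of finite length. For any chart $S$, the module $H$ has a minimal presentation matrix with entries in $S$. Every presentation matrix of $H$ is equivalent to the direct sum of this matrix, an identity matrix and zero columns. Hence $N^{**}$ is extended from every chart.

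Let $f_1,\ldots,f_m$, with $m\ge1$, be nonassociate prime elements that include all the $g_j$ up to units, and put $f=f_1\cdots f_m$. By Lemma~\ref{small}, it suffices to find a chart for which $x$ is a nonzerodivisor on $N$, the kernel and cokernel of $\theta$ are small, and each $f_i$ is an associate of an element of $S^*$.

Apply (1.4) to $\Lambda/(f)$. The coefficient field obtained lifts to a coefficient field $k'$ of $\Lambda$, since a field is formally smooth over its prime field. The module of continuous $k'$-differentials of $\Lambda/(f)$ is generated by two elements at each minimal prime. So no $f_i$ divides all three partial derivatives of $f$ over $k'$.

Let $\Sigma$ be the finite set consisting of $\Ass N$ and the height two primes in the supports of the kernel and cokernel of $\theta$. Note that $\n\notin\Sigma$. For general $k'$-linear coordinates $x,y,z$, the derivative $f_z$ is prime to $f$, we have $f\notin(x,y)$, and $(x,y)\notin\Sigma$. Put $J=(f,f_z)$. Neither a member of $\Sigma$ nor a minimal prime of $J$ contains $(x,y)$. After adding to $x$ a general scalar multiple of $y$, which does not change $f_z$, we may assume that $x$ lies in none of these primes. Then $x$ is a nonzerodivisor on $N$, and the kernel of $\theta$, its cokernel and $\Lambda/\n^2J^2$ are small.

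In particular $\Lambda/\n^2J^2$ is generated over $k'[[x]]$ by finitely many monomials in $y$ and $z$. Choose $f_i'\in k'[[x]][y,z]$ congruent to $f_i$ modulo $\n^2J^2$, and put $f'=f'_1\cdots f'_m$. We use Tougeron's form of the implicit function argument \cite{Tou} to find $a,b\in\n^2$ with
\begin{equation}\label{tougeron}
f'=(1+a)f(x,y,z+b).
\end{equation}
Put $h_1=f$ and $h_2=f_z$, and write $f'-f=\sum_{i,j}h_ih_je_{ij}$ with $e_{ij}\in\n^2$. Set $a=h_1v_{11}+h_2v_{12}$ and $b=h_1v_{21}+h_2v_{22}$, with unknowns $v=(v_{ij})$. Taylor expansion gives
\[
(1+a)f(x,y,z+b)-f=\sum_{i,j}h_ih_j\bigl(v_{ij}+Q_{ij}(v)\bigr),\qquad Q_{ij}\in(v)^2\Lambda[[v]].
\]
The equations $v_{ij}+Q_{ij}(v)=e_{ij}$ have a solution in $\n^2$ by successive approximation. This proves \eqref{tougeron}.

Let $\sigma$ be the $k'[[x,y]]$-automorphism of $\Lambda$ with $\sigma(z)=z+b$, and put $z'=\sigma^{-1}(z)$. By \eqref{tougeron}, $f$ is an associate of the product of the $m$ nonunits $f_j'(x,y,z')$. By unique factorization, each $f_i$ is an associate of one of them. They lie in $k'[[x]][y,z']$, so the chart with coefficient field $k'$ and coordinates $x,y,z'$ has the required properties.
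\end{proof}

Flatness is obtained by a general translation, an idea modeled on Kleiman's transversality theorem \cite{Kl}. This step works in all dimensions.

\begin{lem}\label{translate}
Let $N$ be a finitely generated module over $\Lambda=k[[x,y_1,\ldots,y_e]]$. There are $a_1,\ldots,a_e\in xk[[x]]$ such that $N[1/x]$ is flat over $k[x,y_1-a_1,\ldots,y_e-a_e]$.
\end{lem}

\begin{proof}
Take new variables $z=(z_1,\ldots,z_e)$, and put $A=k[x,z]$ and $M=N\otimes_\Lambda\Lambda[[z]][1/x]$. Since $N[1/x]$ is flat over $k[x]$ and $\Lambda[z]\to\Lambda[[z]]$ is flat, $M$ is flat over $A$. Let $h_j=z_j-y_j+a_j$. Then $M/(h_1,\ldots,h_e)M$ is $N[1/x]$, with $z_j$ acting as $y_j-a_j$.

The cokernel of an endomorphism of a flat $A$-module is flat if the endomorphism is injective modulo every ideal of $A$. So it suffices to choose the $a_j$ such that $h_j$ is a nonzerodivisor on $M/(I,h_1,\ldots,h_{j-1})M$ for every $j$ and every ideal $I$ of $A$.

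Let $k_1$ be a countable subfield of $k$ containing all coefficients of a presentation matrix of $N$. For a field $k_2\supseteq k_1$, let $M(k_2)$ be the module over $k_2[[x,y,z]][1/x]$ presented by this matrix. Up to $k_1$-isomorphism there are only countably many pairs $(k_2,I)$ with $k_2$ finitely generated over $k_1$ and $I$ an ideal of $k_2[x,z]$.

Suppose that $a_1,\ldots,a_{j-1}\in xk_1[[x]]$ have been chosen. The modules $M(k_2)/(I,h_1,\ldots,h_{j-1})M(k_2)$ have countably many associated primes in all. Each of these contains $z_j-y_j+a$ for at most one $a\in xk_1[[x]]$, because nonzero elements of $k_1[[x]]$ become units when $x$ is inverted. As $xk_1[[x]]$ is uncountable, we can choose $a_j$ in it so that $h_j$ avoids all these primes.

Every ideal of $A$ is extended from $k_2[x,z]$ for some subfield $k_2$ of $k$ finitely generated over $k_1$. Since $k_2[[x,y,z]]\to k[[x,y,z]]$ is flat, the $h_j$ have the required property.
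\end{proof}

\begin{thm}\label{three}
Let $k$ be a field with $\dim_k\Omega_k$ infinite, let $1\le d\le3$, and let $N$ be a nonzero finitely generated module of positive depth over $\Lambda=k[[X_1,\ldots,X_d]]$. Then $\Lambda\star N$ is the completion of a local Noetherian domain $R$ whose normalization is a chart $S$ of $\Lambda$. The ring $R$ can be chosen to be twisted along the powers of one element by a torsion-free $S$-module of finite rank.
\end{thm}

\begin{proof}
The field $k$ is infinite. Take the chart given by Lemma~\ref{chart}, and translate its coordinates other than $x$ as in Lemma~\ref{translate}. The new chart $S$ has the same $x$-adic completion inside $\Lambda$ as the old one. So $N$ is still algebraic along $x$, and now $N[1/x]$ is flat over $S$. Lemma~\ref{alongx} provides $R$, and $S$ is integral over $R$ by Theorem~\ref{sufficient}.
\end{proof}

\section{Rings of higher dimension}

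In this last section we use Theorem~\ref{necessary} to show that neither hypothesis on $k$ and $d$ in Theorem~\ref{three} can be weakened. As before, $\Lambda$ is a power series ring in $d\ge1$ variables over a field $k$. We set $S=k[X_1,\ldots,X_d]_{(X_1,\ldots,X_d)}$.

\begin{lem}\label{abstract}
Let $N$ be a nonzero finitely generated $\Lambda$-module. If $R$ is a local Noetherian domain with normalization $S$ and $\widehat R\cong\Lambda\star N$, then there is an isomorphism $\hS\cong\Lambda$ under which $R$ is a counterpart to $\hS\star N$.
\end{lem}

\begin{proof}
The map $R\to\Lambda$ is injective, since $\widehat R\to\Lambda$ has nilpotent kernel. As $\Lambda$ is normal, this map extends to a local embedding $S\to\Lambda$. The composite $\widehat R\to\hS\to\Lambda$ is the projection, by continuity. So $\hS\to\Lambda$ is a surjection between domains of dimension $d$, and hence an isomorphism.
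\end{proof}

The obstruction in dimension $4$ comes from transcendental cross ratios, a device taken from Whitney's example of a nonalgebraic singularity \cite{Wh}.

\begin{prop}\label{four}
If $d\ge4$, there is a nonzero finitely generated torsion-free $\Lambda$-module $N$ such that $\Lambda\star N$ is not isomorphic to the completion of any local Noetherian domain with normalization $S$.
\end{prop}

\begin{proof}
Write $\Lambda=k[[x,y,z,w,x_5,\ldots,x_d]]$, and let $k_0$ be the prime field. Choose series $a_1,\ldots,a_d\in k_0[[t]]$ that are algebraically independent over $k_0$. They remain so over every extension field of $k_0$, as one sees by expanding a relation in a basis over $k_0$. Put $m=2d+3$ and
\[
f=zw(z-w)\prod_{i=1}^d\bigl(z-a_i(x)w\bigr)\bigl(z-a_i(y)w\bigr),\qquad\mathfrak a=(f)+(z,w)^{m+1}.
\]
Let $N$ be the cokernel of the column $\Lambda\to\Lambda^{m+3}$ whose entries are $f$ and the monomials of degree $m+1$ in $z$ and $w$. The entries have no common factor, so $N$ is torsion-free of rank $m+2$. Its Fitting ideal of index $m+2$ is $\mathfrak a$.

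Suppose that a domain as in the statement exists, and identify $\hS$ with $\Lambda$ by Lemma~\ref{abstract}. Let $k'$ be the coefficient field of $\Lambda$ that is the image of $k\subseteq S$. The module $N$ is not exceptional, so Theorem~\ref{necessary} and Proposition~\ref{ufd} give a twisting sequence and a nonzero $c\in\m$ with $cS\in\F$. By Lemma~\ref{basic}(3), $N/c^{m+1}N$ is extended from an $S/c^{m+1}S$-module, which is finitely generated by faithful flatness. Taking Fitting ideals, we find an ideal $\mathfrak b$ of $S$ with
\[
\mathfrak b\Lambda=\mathfrak a+c^{m+1}\Lambda.
\]

Let $\q$ be a minimal prime of $(c,z,w,x_5,\ldots,x_d)$, and let $P=\q\cap S$. Since $\q$ has height at most $d-1$, it does not contain both $x$ and $y$. By symmetry, assume $x\notin\q$. Then $k'[[x]]$ embeds in $\Lambda/\q$. So the images $\alpha_1,\ldots,\alpha_d$ of the $a_i(x)$ in $\kappa(\q)$ are algebraically independent over $k'$.

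The elements $z,w$ are part of a regular system of parameters of $\Lambda_\q$. Denote their initial forms by $\bar z,\bar w$. The initial form $\bar f$ of $f$ in $\Lambda_\q$ is a product of $m$ linear forms, among which are
\[
\bar z,\quad\bar w,\quad\bar z-\bar w,\quad\bar z-\alpha_i\bar w\quad(1\le i\le d).
\]
The ideal $\mathfrak b\Lambda_\q$ lies in $\q^m\Lambda_\q$, and its image modulo $\q^{m+1}\Lambda_\q$ is spanned by $\bar f$. Hence the initial form of some $g\in\mathfrak b$ is a nonzero scalar multiple of $\bar f$.

Since $S$ is excellent, the flat local map $S_P\to\Lambda_\q$ has regular closed fiber. So a regular system of parameters of $S_P$ extends to one of $\Lambda_\q$. In these coordinates the initial form of $g$ has coefficients in $\kappa(P)$. Each of its linear factors is therefore proportional to a form with coefficients algebraic over $\kappa(P)$. It follows that the cross ratios $\alpha_i$ of the displayed factors are algebraic over $\kappa(P)$. But $P\ne0$, so $\kappa(P)$ has transcendence degree at most $d-1$ over $k'$. This is a contradiction.
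\end{proof}

The completion of a local domain that is not a field has positive depth, so the hypothesis on $N$ in the final theorem cannot be omitted.

\begin{thm}\label{sharp}
The following are equivalent for a field $k$ and an integer $d\ge1$.
\begin{itemize}
\item[(1)] For every nonzero finitely generated $k[[X_1,\ldots,X_d]]$-module $N$ of positive depth, there is a local Noetherian domain with normalization $k[X_1,\ldots,X_d]_{(X_1,\ldots,X_d)}$ and completion isomorphic to $k[[X_1,\ldots,X_d]]\star N$.
\item[(2)] $d\le3$ and $\dim_k\Omega_k$ is infinite.
\end{itemize}
\end{thm}

\begin{proof}
Theorem~\ref{three} shows that (2) implies (1). Assume (1). Then $d\le3$ by Proposition~\ref{four}. The free module of rank $2$ is not exceptional, and by Lemma~\ref{abstract} its idealization has a counterpart. So $\dim_k\Omega_k$ is infinite by Theorem~\ref{existence}.
\end{proof}

\end{document}
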